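\documentclass[11pt]{amsart}
\usepackage[margin=1.27in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\sgn}{sgn}

\title[Conjugate generators and hyperholomorphic line bundles]{Conjugate generators of twisted hyperk\"ahler symmetries and hyperholomorphic line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iona\c{s} proved that a twisted rotational action on a hyperk\"ahler manifold gives rise to a hyperholomorphic line bundle, and to a meromorphic connection on the corresponding line bundle over the twistor space. We give a short proof of this theorem in its full generality. We replace the generator of the action by its conjugate Fourier series and insert the result into the twistor symplectic form. The 1-form so obtained is visibly of type $(1,0)$, and its exterior derivative can be computed term by term. Both the bundle and the connection follow from this one computation. The theorems of Haydys and Hitchin for rotational Killing fields are recovered as a special case.
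\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Killing vector field on a hyperk\"ahler manifold $M$ which preserves the span of the three K\"ahler forms either fixes them all or turns them about an axis. In terms of the twistor family of complex symplectic forms $\omega(\zeta)=\omega_+/\zeta+\omega_0+\zeta\omega_-$, a field of the second, \emph{rotational}, kind can be normalized so that
\begin{equation}\label{rot}
\Big(-i\zeta\frac{\partial}{\partial\zeta}+\Lie_X\Big)\omega(\zeta)=0 .
\end{equation}

Haydys \cite{Hay} found that such a symmetry produces a closed 2-form of type $(1,1)$ for every complex structure of the family, and hence, under an integrality condition, a hyperholomorphic line bundle. Hitchin \cite{Hit1,Hit2} showed that the associated line bundle on the twistor space carries a meromorphic connection with simple poles over $\zeta=0$ and $\infty$. Hyperholomorphic line bundles without a rotational isometry were constructed by Neitzke \cite{Nei} and by Korman \cite{Kor}. Iona\c{s} \cite{Ion} then allowed $X$ in \eqref{rot} to be a Laurent polynomial in $\zeta$ with exponents between $1-j$ and $j-1$. He proved that the bundle and the connection still exist, the poles now having order $j$ \cite[Theorem~33]{Ion}. This accounts for Neitzke's bundle, which has $j=2$.

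The proof in \cite{Ion} puts the generators in a normal form and shows that the middle one is quasi-rotational. It goes on to attach recursive chains of hyperpotentials to the action and to solve two recurrences along them. Meromorphicity is finally checked with a formula for the Dolbeault operator of the twistor space on $(1,0)$-forms. We know of no other proof for $j>1$.

In this paper we prove the same theorem without any of these steps. From $X(\zeta)=\sum X_n\zeta^{-n}$ we form a second vector field $\tX(\zeta)$, by multiplying the modes with $n>0$ by $i$, those with $n<0$ by $-i$, and the zero mode by the complex structure $I_0$ of the rotation axis. The point is that this operation passes through the contraction with $\omega(\zeta)$. The form $\iota_{\tX(\zeta)}\omega(\zeta)$ therefore has two descriptions. One shows its type, and the other shows its exterior derivative.

Several ingredients are not new. The connection we obtain is that of \cite{Ion}, where the function \eqref{mu} and the expansion \eqref{alpha} below already occur, as consequences of the theory of chains. For $j=1$, the description of the connection as a pullback connection plus a global $(1,0)$-form is implicit in \cite[\S2.3]{Hit1} and is developed by Beck, Biswas, Heller and R\"oser \cite[\S3.6]{BBHR}. The use of the type of $\omega(\zeta)$ to make a prequantum bundle holomorphic appears in \cite[\S3.1]{Hit2}. The multiplier $i\sgn(n)$ is, up to sign, the classical Hilbert transform on the circle. What we add is the field $\tX(\zeta)$ and the direct argument that it makes possible.

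The rest of the paper has three sections. In \textbf{section~\ref{sec:HK}} we fix conventions and state the standard facts that we use. \textbf{Section~\ref{sec:main}} contains the entire proof, which consists of Lemmas~\ref{conj} and~\ref{dA} and their consequences, Corollary~\ref{hyper} and Theorem~\ref{main}. No result of \cite{Ion}, or of the other works just discussed, is assumed. In \textbf{section~\ref{sec:ex}} we illustrate the construction with rotational Killing fields and with the c-map.

\section{Hyperk\"ahler spaces and twistor spaces}\label{sec:HK}

\subsection{Generalities}

Let $M$ be a connected hyperk\"ahler manifold, whose metric $g$ may be indefinite. Its complex structures are $I_1$, $I_2$, $I_3=I_1I_2$, and its K\"ahler forms are $\omega_k(Y,W)=g(Y,I_kW)$. With the conventions of \cite{Ion}, we put
\[
I_0=I_3,\qquad \omega_0=\omega_3,\qquad \omega_\pm=\pm\tfrac12(\omega_1\pm i\omega_2),
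\]
and write $\gamma I_0$ for the composite of a 1-form $\gamma$ with $I_0$. The closed forms $\omega_+$, $\omega_0$, $\omega_-$ have types $(2,0)$, $(1,1)$, $(0,2)$ for $I_0$. Thus, for any complex vector field $Y$,
\begin{equation}\label{types}
\iota_{I_0Y}\omega_\pm=\pm i\,\iota_Y\omega_\pm=(\iota_Y\omega_\pm)I_0,
\qquad
\iota_{I_0Y}\omega_0=-(\iota_Y\omega_0)I_0 .
\end{equation}

\subsection{The twistor space}

Let $\Z=M\times S^2$, with projections $p$ to $M$ and $\pi$ to $S^2$. To $\mathbf u=(x_1,x_2,x_3)\in S^2$ correspond the complex structure $I(\mathbf u)=\sum x_kI_k$ and the coordinate $\zeta=-(x_1+ix_2)/(1+x_3)$. We need two facts from \cite[\S3(F)]{HKLR}.
\begin{itemize}
\item[1.] The almost complex structure on $\Z$ which acts by $I(\mathbf u)$ on $TM$, and by the complex structure with coordinate $\zeta$ on $TS^2$, is integrable.
\item[2.] For $\zeta\ne0,\infty$, the form $\omega(\zeta)=\omega_+/\zeta+\omega_0+\zeta\omega_-$ has type $(2,0)$ for $I(\mathbf u)$.
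\end{itemize}

Forms on $M$ which depend on $\zeta$ are regarded as forms on the product $\Z$. A form which has type $(r,s)$ on every fiber of $\pi$ then has type $(r,s)$ on $\Z$. We write $d$ for the exterior derivative along $M$, and $d_\Z$ for that of $\Z$. A 2-form on $M$ is \emph{of hyper $(1,1)$ type} if it has type $(1,1)$ for every $I(\mathbf u)$.

Let $D=\pi^{-1}(\{0,\infty\})$. Near a point of $D$, complete $t=\zeta$ or $t=1/\zeta$ to holomorphic coordinates $(w^k,t)$. The \emph{order} of the pole of a meromorphic 1-form along $D$ is the largest pole order of its coefficients in the coframe $dw^k$, $d\zeta/\zeta$. This is how the order is counted in \cite{Ion}; see the principal part displayed in the proof of Lemma~32 there.

\subsection{Line bundles}\label{ssec:lb}

A connection given locally by $\nabla=d-i\theta$ is said to have connection form $\theta$ and curvature form $d\theta$. We use two standard facts.
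\begin{itemize}
\item[1.] If $\sigma$ is a closed real 2-form and the class of $\sigma/2\pi$ is integral, then $\sigma$ is the curvature form of a unitary connection on a Hermitian line bundle (Weil's theorem, see \cite{Kos}).
\item[2.] On a complex manifold, if the curvature form of $\nabla$ has no $(0,2)$ part, then $\nabla^{0,1}$ is the Dolbeault operator of a holomorphic structure. Indeed, locally $\theta^{0,1}=\bar\partial f$, and multiplying the frame by $e^{if}$ makes the connection form of type $(1,0)$.
\end{itemize}

A Hermitian line bundle on $M$ with a unitary connection $\nabla$ is \emph{hyperholomorphic}, and $\nabla$ is \emph{hyperhermitian}, if the curvature form is of hyper $(1,1)$ type. The Atiyah--Ward correspondence assigns to such a bundle its pullback to $\Z$, with the holomorphic structure $(p^*\nabla)^{0,1}$.

\section{Trans-rotational symmetries}\label{sec:main}

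\subsection{Twisted rotational actions}

\begin{definition}[\cite{Ion}]
Let $j\ge1$. An \emph{$\mathcal O(2j-2)$-twisted rotational action relative to the 3-axis} is given by a generator $X(\zeta)=\sum_{|n|<j}X_n\zeta^{-n}$ which satisfies \eqref{rot}, the Lie derivative being taken along $M$. Here the $X_n$ are complex vector fields on $M$ with $\bar X_n=(-1)^nX_{-n}$.
\end{definition}

Fix such an action, put $X_n=0$ for $|n|\ge j$, and assume that $H^1(M,\mathbb R)=0$. Expand
\[
\iota_{X(\zeta)}\omega(\zeta)=\sum_{|n|\le j}\beta_n\zeta^{-n},
\qquad
\beta_n=\iota_{X_{n-1}}\omega_++\iota_{X_n}\omega_0+\iota_{X_{n+1}}\omega_- ,
\]
so that $\bar\beta_n=(-1)^n\beta_{-n}$. By Cartan's formula, \eqref{rot} says that
\begin{equation}\label{dbeta}
d\beta_{\pm1}=\mp i\omega_\pm,\qquad d\beta_n=0\quad\text{for } |n|\ne1 .
\end{equation}
For $|n|\le j$, $|n|\ne1$, we may therefore write $\beta_n=d\varphi_n$ with $\bar\varphi_n=(-1)^n\varphi_{-n}$. If $j>1$, we choose the additive constant so that $\varphi_j$ is not identically zero. The function $\mu=\varphi_0$ is real, and the closed real 2-form associated to the action in \cite{Ion} is
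\begin{equation}\label{sigma}
\sigma_0=\omega_0+d(d\mu\,I_0).
\end{equation}
We assume nothing about its type. Finally, on $\Z\smallsetminus D$ let
\begin{equation}\label{F}
\F=\omega(\zeta)+i\,\iota_{X(\zeta)}\omega(\zeta)\wedge\frac{d\zeta}{\zeta}.
\end{equation}
This form has type $(2,0)$, because $\omega(\zeta)$ does.

\subsection{The conjugate generator}

\begin{definition}
The \emph{conjugate generator} of the action is $\tX(\zeta)=\sum_n\tX_n\zeta^{-n}$, where
\[
\tX_0=I_0X_0,\qquad \tX_n=i\sgn(n)X_n\quad\text{for } n\ne0 .
\]
\end{definition}

\begin{lemma}\label{conj}
The 1-form $\alpha(\zeta)=\iota_{\tX(\zeta)}\omega(\zeta)$ has the expansion
\begin{equation}\label{alpha}
\alpha(\zeta)=-\beta_0I_0+i\sum_{n\ne0}\sgn(n)\,\beta_n\zeta^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $\zeta^{-n}$ in $\alpha(\zeta)$ is
$\iota_{\tX_{n-1}}\omega_++\iota_{\tX_n}\omega_0+\iota_{\tX_{n+1}}\omega_-$.
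For $n>0$, each $\tX_k$ which occurs here equals $iX_k$, except for $\tX_0$ when $n=1$. That field is inserted into $\omega_+$, where $I_0$ also acts as $i$, by \eqref{types}. So the coefficient is $i\beta_n$. For $n<0$, the same argument with $\omega_-$ gives $-i\beta_n$. For $n=0$, \eqref{types} gives
\[
-i\,\iota_{X_{-1}}\omega_++\iota_{I_0X_0}\omega_0+i\,\iota_{X_1}\omega_-=-\beta_0I_0 .\qedhere
\]
\end{proof}

Now set
\begin{equation}\label{mu}
\A=\alpha(\zeta)+i\mu(\zeta)\frac{d\zeta}{\zeta},
\qquad
\mu(\zeta)=\sum_{|n|\le j,\ |n|\ne1}(1-|n|)\,\varphi_n\zeta^{-n}.
\end{equation}
The form $\A$ is defined on all of $\Z\smallsetminus D$. It has type $(1,0)$, because $\alpha(\zeta)$ is a contraction of a $(2,0)$-form.

\begin{lemma}\label{dA}
On $\Z\smallsetminus D$ we have $d_\Z\A=\F-p^*\sigma_0$.
\end{lemma}

\begin{proof}
The coefficients of $\A$ are Laurent polynomials in $\zeta$, so
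\[
d_\Z\A=d\alpha(\zeta)+\big[\,i\,d\mu(\zeta)-\zeta\partial_\zeta\alpha(\zeta)\big]\wedge\frac{d\zeta}{\zeta}.
\]
By \eqref{alpha}, \eqref{dbeta} and \eqref{sigma}, the first term is
\begin{equation}\label{dalpha}
d\alpha(\zeta)=-d(d\mu\,I_0)+\frac{\omega_+}{\zeta}+\zeta\omega_-=\omega(\zeta)-\sigma_0 .
\end{equation}
By \eqref{mu} and \eqref{alpha}, the bracket is
\[
i\sum_n(1-|n|)\beta_n\zeta^{-n}+i\sum_n|n|\,\beta_n\zeta^{-n}=i\,\iota_{X(\zeta)}\omega(\zeta).
\]
The first sum may be taken over all $n$, since the factor $1-|n|$ vanishes at the two indices for which $\varphi_n$ is undefined.
\end{proof}

\begin{corollary}\label{hyper}
The form $p^*\sigma_0$ has type $(1,1)$ on $\Z$. In particular, $\sigma_0$ is of hyper $(1,1)$ type.
\end{corollary}

\begin{proof}
Neither $\F$ nor the exterior derivative of the $(1,0)$-form $\A$ has a $(0,2)$ part. By Lemma~\ref{dA}, $p^*\sigma_0$ has no $(0,2)$ part off $D$, and by continuity it has none on $D$. Being real, it has no $(2,0)$ part either. The second assertion follows by restriction to the fibers of $\pi$.
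\end{proof}

\subsection{The meromorphic connection}

We can now prove the theorem of \cite{Ion}.

\begin{theorem}\label{main}
Let $M$ be a hyperk\"ahler manifold with $H^1(M,\mathbb R)=0$ for which the class of $\omega_0/2\pi$ is integral. Suppose that $X(\zeta)$ generates an $\mathcal O(2j-2)$-twisted rotational action relative to the 3-axis. Then:
\begin{itemize}
\item[1.] $M$ carries a hyperholomorphic line bundle $L$ whose hyperhermitian connection $\nabla$ has curvature form $\sigma_0$.
\item[2.] The holomorphic line bundle $L_\Z$ which corresponds to $L$ under the Atiyah--Ward correspondence is trivial on every horizontal twistor line $p^{-1}(x)$.
\item[3.] $L_\Z$ has a meromorphic connection, namely $p^*\nabla-i\A$, which is holomorphic off $D$ and has poles of order $j$ along both components of $D$. Its curvature form is
\[
\F=\omega(\zeta)+i\,\iota_{X(\zeta)}\omega(\zeta)\wedge\frac{d\zeta}{\zeta}.
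\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{sigma}, $\sigma_0$ is cohomologous to $\omega_0$. So it is the curvature form of a unitary connection $\nabla$ on a Hermitian line bundle $L$. By Corollary~\ref{hyper}, $L$ is hyperholomorphic, and $(p^*\nabla)^{0,1}$ makes $L_\Z=p^*L$ a holomorphic line bundle. On $p^{-1}(x)$ the pair $(p^*L,p^*\nabla)$ is the constant bundle $L_x$ with the trivial connection. This proves parts 1 and 2.

Take a holomorphic frame of $L_\Z$ on an open set $V\subset\Z$. The connection form $\theta_V$ of $p^*\nabla$ in this frame is smooth and of type $(1,0)$, and $d_\Z\theta_V=p^*\sigma_0$. The connection form of $p^*\nabla-i\A$ on $V\smallsetminus D$ is
\[
\A_V=\theta_V+\A .
\]
It has type $(1,0)$, and $d_\Z\A_V=\F$ by Lemma~\ref{dA}. As $\F$ has type $(2,0)$, we get $\bar\partial_\Z\A_V=0$. So the connection is holomorphic off $D$, and has the stated curvature.

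Near $\zeta=0$, equations \eqref{alpha} and \eqref{mu} give
\begin{equation}\label{pp}
\A_V=i\sum_{n=1}^j\frac{\beta_n}{\zeta^n}
+i\Big(\mu-\sum_{n=2}^j(n-1)\frac{\varphi_n}{\zeta^n}\Big)\frac{d\zeta}{\zeta}
+\text{a smooth form}.
\end{equation}
Hence the coefficients of $\zeta^j\A_V$ in the coframe $dw^k$, $d\zeta/\zeta$ extend smoothly across $\zeta=0$. They are holomorphic for $\zeta\ne0$, so by continuity they are holomorphic everywhere. The connection is therefore meromorphic, with a pole of order at most $j$. The order is exactly $j$: for $j>1$ we have $\varphi_j\not\equiv0$, and for $j=1$ we have $\beta_1\not\equiv0$ by \eqref{dbeta}. The same argument applies at $\zeta=\infty$, with $1/\zeta$, $\beta_{-n}$ and $\varphi_{-n}$ in place of $\zeta$, $\beta_n$ and $\varphi_n$, up to an overall sign in \eqref{pp}.
\end{proof}

\begin{remarks}\hfill
\begin{itemize}
\item[1.] The singular terms in \eqref{pp} do not depend on $V$ or on the frame. So the residues of all orders are globally defined, and the action determines them up to the additive constants in the $\varphi_n$. They agree with those of \cite[Lemma~32]{Ion}.

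\item[2.] The generator enters $\sigma_0$, $\A$ and $\F$ only through the forms $\beta_n$. Generators with the same contraction $\iota_{X(\zeta)}\omega(\zeta)$ thus give the same result, which is why no normal form is needed.

\item[3.] Integrality is used only to produce $L$. Without it, Corollary~\ref{hyper} still lets us write $p^*\sigma_0=i\partial_\Z\bar\partial_\Z\phi_V$ on small open sets $V$. With $\theta_V=-i\partial_\Z\phi_V$, the proof above shows that the forms $\A_V=\theta_V+\A$ are meromorphic and satisfy $d_\Z\A_V=\F$. Their differences $\theta_U-\theta_V$ are closed holomorphic 1-forms. This is the Lie algebroid version of the result in \cite[\S6.2]{Ion}.
\end{itemize}
\end{remarks}

\section{Rotational and trans-rotational symmetries: examples}\label{sec:ex}

\subsection{Rotational Killing fields}

For $j=1$ we have $X(\zeta)=X$, $\tX(\zeta)=I_0X$ and $\iota_X\omega_0=d\mu$. Equations \eqref{dalpha} and \eqref{mu} become
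\[
\Lie_{I_0X}\,\omega(\zeta)=\omega(\zeta)-\sigma_0,
\qquad
\A=\iota_{I_0X}\,\omega(\zeta)+i\mu\,\frac{d\zeta}{\zeta}.
\]
Corollary~\ref{hyper} is then the result of Haydys \cite{Hay}, and Theorem~\ref{main} gives Hitchin's connection with simple poles \cite[Proposition~5]{Hit1}.

\subsection{The c-map}

Let $F(z)$ be a holomorphic function on a simply connected domain, with first derivatives $F_a$ and with $\operatorname{Im}F_{ab}$ nondegenerate. Adjoin real coordinates $\psi^a$, $\tilde\psi_a$. The semi-flat metric with prepotential $F$ has $\omega(\zeta)=d\tilde\eta_a\wedge d\eta^a$, where
\[
\eta^a=\frac{z^a}{\zeta}+\psi^a-\bar z^a\zeta,
\qquad
\tilde\eta_a=\frac{F_a}{\zeta}+\tilde\psi_a-\bar F_a\zeta .
\]
As in \cite[\S8.2]{Ion}, consider
\[
X(\zeta)=-i\Big(\frac{z^a}{\zeta}+\bar z^a\zeta\Big)\frac{\partial}{\partial\psi^a}
-i\Big(\frac{F_a}{\zeta}+\bar F_a\zeta\Big)\frac{\partial}{\partial\tilde\psi_a}.
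\]
The operator $-i\zeta\partial_\zeta+X(\zeta)$ annihilates $\eta^a$ and $\tilde\eta_a$, so $X(\zeta)$ generates a twisted rotational action with $j=2$. Up to constants, its potentials are $\varphi_2=i(z^aF_a-2F)$ and $\mu=-2\operatorname{Im}(\bar z^aF_a)$. The conjugate generator and its contraction are
\begin{align*}
\tX(\zeta)&=(\eta^a-\psi^a)\frac{\partial}{\partial\psi^a}+(\tilde\eta_a-\tilde\psi_a)\frac{\partial}{\partial\tilde\psi_a},\\
\alpha(\zeta)&=(\tilde\eta_a-\tilde\psi_a)\,d\eta^a-(\eta^a-\psi^a)\,d\tilde\eta_a .
\end{align*}
Equation \eqref{dalpha} now gives
\[
\sigma_0=\omega(\zeta)-d\alpha(\zeta)=d\tilde\psi_a\wedge d\psi^a-dz^a\wedge d\bar F_a-d\bar z^a\wedge dF_a .
\]
This is $\omega_0$ with the sign of its base part reversed, in agreement with the form found in \cite{Ion}.

\end{document}
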